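\documentclass[oneside]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Sq}{\mathsf{S}^2}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Yb}{\overline{\mathscr{Y}}}
\newcommand{\Yt}{\widetilde{\mathscr{Y}}}
\newcommand{\Prho}{\overline{\mathscr{P}}_{\rho}}
\newcommand{\Psig}{\overline{\mathscr{P}}_{\sigma}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Conics and symmetric determinantal loci]{Conics on Grassmannians and double symmetric determinantal loci of rank four}
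\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hosono and Takagi which connects the Hilbert scheme of conics in $\G(n-1,n+1)$ with the double cover of the locus of quadrics of rank at most four. All the birational maps are read off from one affine chart. We also show that the variety of planes spanned by conics is normal for every $n$.
\end{abstract}
\maketitle

\section{{\bf Introduction}}

The ground field is $\C$, and $V$ denotes a vector space of dimension $n+1\geq 4$.

Let $\mathrm{S}_4\subset\PP(\Sq V^*)$ be the variety of quadrics of rank at most four. It is the image of
\[
\mathscr{Z}:=\{([\Pi],[Q])\mid Q|_\Pi=0\}\subset \G(n-1,V)\times\PP(\Sq V^*),
\]
which is a projective bundle over $\G(n-1,V)$. The Stein factorization $\mathscr{Z}\to \mathrm{T}_4\to \mathrm{S}_4$ defines the {\it double symmetric determinantal locus} $\mathrm{T}_4$. This is a normal projective variety of dimension $4n-3$, whose points are the connected components of the fibers of $\mathscr{Z}\to\mathrm{S}_4$. The fiber over a quadric of rank four consists of two disjoint conics in $\G(n-1,V)$, the two rulings of the quadric.

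Hosono and Takagi studied $\mathrm{T}_4$ with a view to homological projective duality. For $n=4$, it has Calabi--Yau linear sections which are derived equivalent to Reye congruences \cite{HT1,HT2}. The geometric basis of that work is the following result, \cite[Theorem 1.1]{HT3}, which we prove anew.

\begin{thm}\label{thm:main}
Let $\Y:=\mathrm{T}_4$, and let $\Y_0$ be the Hilbert scheme of conics in $\G(n-1,V)$. There is a commutative diagram of birational maps
\[
\xymatrix{ & & \Y_0\ar[d] & \\
\Y_3\ar[dr]\ar@{-->}[rr] & & \Yt\ar[dl]\ar[dr]^{\rho_{\Yt}} & \\
 & \Yb & & \Y }
\]
in which $\Y_0$, $\Y_3$ and $\Yt$ are smooth and projective. For $n\geq4$ it has the following properties.
\begin{itemize}
\item $\Y_3=\G(3,\wedge^2\mathfrak{Q})$, where $\mathfrak{Q}$ is the universal quotient bundle on $\G(n-3,V)$.
\item $\Yb\subset\G(3,\wedge^{n-1}V)$ is the reduced locus of subspaces killed by the wedge product with at least $n-3$ independent vectors of $V$. It is normal {\rm(Proposition \ref{prop:Y3})}.
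\item $\Y_3\to\Yb$ is a small contraction whose non-trivial fibers are $\PP^{n-3}$ {\rm(Proposition \ref{prop:Y3})}.
\item $\Yt\to\Yb$ is a small contraction whose non-trivial fibers are $\PP^5$ {\rm(Proposition \ref{prop:Yt})}.
\item $\Y_3\dashrightarrow\Yt$ is the $($anti-$)$flip of $\Y_3\to\Yb$. More precisely, it is an anti-flip for $n<8$, a flop for $n=8$ and a flip for $n>8$ {\rm(Proposition \ref{prop:flip})}.
\item $\Y_0\to\Yt$ is the blow-up along a smooth subvariety {\rm(Proposition \ref{prop:Y0})}.
\item $\rho_{\Yt}$ is a $K_{\Yt}$-negative extremal divisorial contraction {\rm(Proposition \ref{prop:div})}.
\end{itemize}
For $n=3$ the same holds, except that $\Y_3\to\Yb$ is an isomorphism and $\Yt\to\Yb$ is the blow-up along a $\PP^3$.
\end{thm}

In \cite{HT3} the theorem is stated with the normalization of $\Yb$, and normality for general $n$ is left as an expectation. There $\Yt$ is obtained from $\Y_0$ by Mori theory. The morphism $\rho_{\Yt}$ is first constructed for $n=3$, from the Pl\"ucker ideal of $\G(3,6)$ and a study of fibers rank by rank. It is then carried over to all $n$ through a relative construction, uniqueness of flips and a comparison of valuations.

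We replace these steps by a normal form. Away from one closed orbit, $\Yb$ is locally the product of an affine space and the cone of tensors $s\otimes b$, where $s$ is a ternary quadratic form and $b\in\C^{n-2}$. Remembering $[b]$ gives $\Y_3$, and remembering $[s]$ gives both $\Yt$ and $\Y_0$. The map to $\mathrm{S}_4$ is
\[
(s,b)\longmapsto [\,s+\det(s)\,b^2\,].
\]
Thus the flip is the standard one of a Segre cone, and the contracted divisor is $\det s=0$. We need no contraction theorem and no classification of conics by rank, and we use no result of \cite{HT3}.

Several ingredients have precedents. For $n=3$, Chen and Coskun \cite[Lemma 3.9]{CC} describe $\Y_0$ as a blow-up of $\G(3,6)$. For $n=4$, the relation between $\Y_0$ and $\Y_3$ appears in Iliev and Manivel \cite[\S3.1]{IM}, and it is extended to linear sections of $\G(2,5)$ in \cite{CHL,CL,Sh}. Also for $n=4$, the explicit local description of $\Yb$ goes back to \cite{HT1}; our normal form should be seen as its extension to all $n$. The form $Q$ below is a closed expression for the ``double spin'' projection of \cite[\S4.5]{HT3}. Smoothness of $\Y_0$ is known \cite{IM,CHK,KP}, and Lemma \ref{lem:conic}\,(1) is Buch's bound on the span of a rational curve \cite{Bu}, adapted to degenerate conics. We include short proofs of both. Slicing by a unipotent group is the idea of the local structure theorem \cite{BLV}, which Kwon and Perrin \cite{KP} apply to Hilbert schemes of conics. Finally, Chung and Moon \cite{CM} identify $\mathrm{T}_4$ with a moduli space of Kronecker modules and place the above diagram, which they quote from \cite{HT3}, in Mori's program for the space of stable maps.

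Section \ref{sec:basics} contains two lemmas, and the theorem is proved in Section \ref{sec:bir}.

\vspace{0.3cm}
\noindent{\bf Notation:} Projective spaces and Grassmannians parametrize subspaces. We put $W:=V^*$ and $\G:=\G(n-1,V)=\G(2,W)$. Contraction with $v\in V$ is written $\iota_v$. The letters $A$ and $E$ denote subspaces of $W$ of dimensions $3$ and $4$. All global constructions are $\mathrm{GL}(W)$-equivariant.

\section{{\bf Basics for planes and conics in $\G(n-1,V)$}}\label{sec:basics}

\subsection{Planes}
A volume form identifies $\wedge^{n-1}V$ with $\wedge^2W$, and the wedge product by $v$ with $\pm\iota_v$. The {\it support} of $U\subset\wedge^2W$ is the image of the contraction $V\otimes U\to W$. It is the smallest subspace whose exterior square contains $U$, and its annihilator is $\{v\mid\iota_vU=0\}$. Hence
\[
\Y_3=\{(U,E)\mid U\subset\wedge^2E\}\subset\G(3,\wedge^2W)\times\G(4,W),
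\]
and $\Yb$ is the image of the first projection. Here we use that $\mathfrak{Q}$ is dual to the universal subbundle $\sE$ on $\G(4,W)$, so that $\wedge^2\mathfrak{Q}\simeq\wedge^2\sE\otimes\det\mathfrak{Q}$. In particular $\Y_3$ is smooth and irreducible of dimension $4n-3$. We write $\sU$ for the universal subbundle on $\G(3,\wedge^2W)$ and for its pull-backs.

The Grassmannian $\G\subset\PP(\wedge^2W)$ is defined by the equations $\omega\wedge\omega=0$. The Klein quadric $\G(2,E)=\G\cap\PP(\wedge^2E)$ contains two families of planes: the {\it $\rho$-planes} $U=\wedge^2A$ with $A\subset E$, and the {\it $\sigma$-planes} $U=b\wedge E$ with $0\neq b\in E$. As $E$ varies, they form disjoint closed subsets $\Prho$ and $\Psig$ of $\Yb$. The support of $U\in\Yb$ has dimension three on $\Prho$ and four elsewhere.

\subsection{Conics}
A conic is a subscheme with Hilbert polynomial $2t+1$, that is, a plane curve of degree two, possibly singular or non-reduced. As is classical, the Hilbert scheme of conics in $\PP(\wedge^2W)$ is the bundle $\PP(\Sq\sU^*)$ over $\G(3,\wedge^2W)$. It contains $\Y_0$ as a closed subscheme.

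\begin{lem}\label{lem:conic}
Let $C\subset\G$ be a conic spanning the plane $\PP(U)$.

\noindent$(1)$ $C\subset\G(2,E)$ for some $E$. In particular $U\in\Yb$.

\noindent$(2)$ $\Y_0$ is smooth at $[C]$.
\end{lem}

\begin{proof}
(1) Let $\mathcal{S}$ be the universal subbundle on $\G(2,W)$. The rank two bundle $\mathcal{S}^*|_C$ is generated by $V$, so a general section vanishes nowhere on the curve $C$. This gives an exact sequence
\[
0\to\sO_C\to\mathcal{S}^*|_C\to\sO_C(1)\to0,
\]
whence $h^0(\mathcal{S}^*|_C)\leq1+3$. Therefore some subspace $V_{n-3}\subset V$ of dimension $n-3$ restricts to zero on $C$. The zero scheme of these sections in $\G$ is $\G(2,V_{n-3}^\perp)$.

(2) Put $X=\PP(U)$ if this plane lies in $\G$, and $X=\G(2,E)$ otherwise. Then $X$ is smooth and $C$ is a complete intersection in $X$, with normal bundle $\sO_C(2)$ or $\sO_C(1)^{\oplus3}$ respectively. Since $\G$ is homogeneous, $\sN_{X/\G}$ is globally generated. So both ends of
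\[
0\to\sN_{C/X}\to\sN_{C/\G}\to\sN_{X/\G}|_C\to0
\]
are globally generated. They have no $H^1$, because $C$ is a curve with $H^1(\sO_C)=0$. Thus $H^1(\sN_{C/\G})=0$, and the Hilbert scheme is smooth at any local complete intersection with this property \cite[\S I.2]{Ko}.
\end{proof}

\subsection{Two quadratic forms}
Let $(U,E)\in\Y_3$. Choose a basis $\omega_1,\omega_2,\omega_3$ of $U$ and a generator $\vol$ of $\wedge^4E$. We define quadratic forms $q$ on $U$ and $Q$ on $V$ by
\[
\omega\wedge\omega=2q(\omega)\,\vol,\qquad
\omega_1\wedge\iota_v\omega_2\wedge\iota_v\omega_3=Q(v)\,\vol .
\]
The form $q$ is the equation of $\G\cap\PP(U)$, so it is zero exactly for $\rho$- and $\sigma$-planes. The form $Q$ lies in $\Sq E$, so its rank is at most four.

For a basis $e_1,e_2,e_3$ of $A$, we put
\[
\epsilon_1=e_2\wedge e_3,\qquad\epsilon_2=e_3\wedge e_1,\qquad\epsilon_3=e_1\wedge e_2,
\]
and we identify a symmetric matrix $s=(s_{ij})$ with $\sum s_{ij}e_ie_j\in\Sq A$.

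\begin{lem}\label{lem:Q}
$(1)$ $Q$ is alternating in $\omega_1,\omega_2,\omega_3$. Hence it defines a homomorphism $\det\sU\otimes\det\sE^*\to\Sq W\otimes\sO$ on $\Y_3$.

\noindent$(2)$ If $[\Pi]\in\G(n-1,V)$ lies on $\PP(U)$, then $Q|_\Pi=0$.

\noindent$(3)$ If $U=b\wedge E$ is a $\sigma$-plane, then $Q$ is a non-zero multiple of $b^2$.

\noindent$(4)$ Let $E=A\oplus\C b$, $\vol=e_1\wedge e_2\wedge e_3\wedge b$ and $\omega_i=\epsilon_i+\sum_js_{ij}\,e_j\wedge b$ with $s$ symmetric. Then
\begin{equation}\label{eq:qQ}
q\Big(\sum z_i\omega_i\Big)=\sum s_{ij}z_iz_j,\qquad Q=s+\det(s)\,b^2 .
\end{equation}
\end{lem}

\begin{proof}
(1) Antisymmetry in $\omega_2,\omega_3$ is clear. Antisymmetry in $\omega_1,\omega_2$ follows by applying $\iota_v$ to $\omega_1\wedge\omega_2\wedge\iota_v\omega_3\in\wedge^5E=0$.

(2) The form $\omega\in U$ corresponding to $\Pi$ satisfies $\iota_v\omega=0$ for all $v\in\Pi$. By (1) we may take $\omega_2=\omega$.

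(3) Write $E=A\oplus\C b$ and take $\omega_i=b\wedge e_i$. Then $\iota_v\omega_i\equiv b(v)e_i$ modulo $b$, so the product is $b(v)^2\,b\wedge e_1\wedge e_2\wedge e_3$.

(4) The formula for $q$ follows from $\epsilon_i\wedge e_j\wedge b=\delta_{ij}\vol$. The $\epsilon_i$ form the basis of $\wedge^2A\simeq A^*$ dual to the $e_i$, and $U$ is the graph of $s\colon A^*\to A\simeq A\wedge b$. So a unimodular change of the $e_i$ changes the $\omega_i$ unimodularly, and affects neither side of the formula for $Q$. We may therefore assume $s=\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)$. With $x_i=e_i(v)$ and $y=b(v)$, we have
\begin{align*}
\iota_v\omega_2&=x_3e_1-\lambda_2y\,e_2-x_1e_3+\lambda_2x_2b,\\
\iota_v\omega_3&=-x_2e_1+x_1e_2-\lambda_3y\,e_3+\lambda_3x_3b.
\end{align*}
In their wedge product, $e_1\wedge b$ has coefficient $\lambda_2x_2^2+\lambda_3x_3^2$ and $e_2\wedge e_3$ has coefficient $x_1^2+\lambda_2\lambda_3y^2$. Multiplying by $\omega_1=e_2\wedge e_3+\lambda_1e_1\wedge b$, we obtain $Q(v)=\sum\lambda_ix_i^2+\lambda_1\lambda_2\lambda_3y^2$.
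\end{proof}

\section{{\bf Birational geometry of $\Y$}}\label{sec:bir}

\subsection{Normal form of $\Yb$}
Fix a decomposition $W=A\oplus B$, so that $\dim B=n-2$, and a basis $e_1,e_2,e_3$ of $A$. Let $\Omega\subset\G(3,\wedge^2W)$ be the affine chart of those $U$ which project isomorphically onto $\wedge^2A$. Each $U\in\Omega$ has a unique basis
\[
\omega_i=\epsilon_i+\sum_je_j\wedge m_{ij}+r_i\qquad(m_{ij}\in B,\ r_i\in\wedge^2B).
\]
Let $\Sigma\subset\Omega$ be the linear subspace where the matrix $m=(m_{ij})$ is symmetric, that is, where $m\in\Sq A\otimes B$.

The group $N:=\Hom(A,B)$ acts on $W$ by $g_f(a+b)=a+f(a)+b$, and it preserves $\Omega$. Put $f_i=f(e_i)$. Expanding $g_f\epsilon_i$, we see that $g_f$ replaces $m$ by $m+\hat f$, where
\[
\hat f=\begin{pmatrix}0&f_3&-f_2\\-f_3&0&f_1\\f_2&-f_1&0\end{pmatrix}.
\]
Every skew matrix with entries in $B$ is $\hat f$ for a unique $f$. Hence
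\begin{equation}\label{eq:slice}
N\times\Sigma\xrightarrow{\ \sim\ }\Omega,\qquad(f,U)\mapsto g_fU .
\end{equation}
Consequently, every variety with an equivariant morphism to $\G(3,\wedge^2W)$ is, over $\Omega$, the product of $N$ and its part over $\Sigma$.

Inside the subspace $\{r_1=r_2=r_3=0\}=\Sq A\otimes B$ of $\Sigma$, consider
\[
\Gamma:=\{s\otimes b\mid s\in\Sq A,\ b\in B\}.
\]
This is the affine cone over the Segre variety $\PP^5\times\PP^{n-3}$, and so it is normal. It has the two resolutions
\begin{align*}
\Gamma^-&:=\{(m,[b])\in\Gamma\times\PP(B)\mid m\in\Sq A\otimes b\},\\
\Gamma^+&:=\{(m,[s])\in\Gamma\times\PP(\Sq A)\mid m\in s\otimes B\}.
\end{align*}
They are vector bundles, of rank $6$ over $\PP^{n-3}$ and of rank $n-2$ over $\PP^5$ respectively. Each is isomorphic to $\Gamma$ away from the vertex, and its fiber over the vertex is the zero section.

\begin{prop}\label{prop:chart}
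$(1)$ The charts $\Omega$, for all decompositions $W=A\oplus B$, cover $\Yb\setminus\Psig$.

\noindent$(2)$ Under \eqref{eq:slice} we have $\Yb\cap\Omega=N\times\Gamma$, $\Prho\cap\Omega=N\times\{0\}$ and $\Psig\cap\Omega=\emptyset$. The part of $\Y_3$ over $\Omega$ is $N\times\Gamma^-$.
\end{prop}

\begin{proof}
(1) This is clear for a $\rho$-plane. Let $U\subset\wedge^2E$ be neither a $\rho$- nor a $\sigma$-plane. Then $\G\cap\PP(U)$ is a curve, so the lines of $\PP(E)\simeq\PP^3$ which it parametrizes miss some point $[b]$. This means that $U\cap(b\wedge E)=0$, so $U$ maps isomorphically onto $\wedge^2(E/\C b)$. Choose $A$ and $B$ with $E=A\oplus\C b$ and $B\cap E=\C b$.

(2) Let $U\in\Sigma$ and $U\subset\wedge^2E$. Since $U$ projects onto $\wedge^2A$, the space $E$ projects onto $A$. Thus $E=g_fA\oplus\C b$ for some $f\in N$ and $0\neq b\in B$. Modulo $b$, the space $U$ is $\wedge^2(g_fA)$, and therefore $m\equiv\hat f$. As $m$ is symmetric and $\hat f$ is skew, both vanish modulo $b$. We conclude that
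\[
E=A\oplus\C b,\qquad m=s\otimes b\ \text{ for some }s\in\Sq A,\qquad r_i=0,
\]
the last because $\wedge^2E=\wedge^2A\oplus(A\wedge b)$. Conversely, these conditions imply $U\subset\wedge^2E$. All the schemes in question are reduced, so this identifies $\Yb$ and $\Y_3$ over $\Omega$. Finally, $m=0$ gives $U=\wedge^2A$, while $m\neq0$ gives $q\neq0$ by \eqref{eq:qQ}.
\end{proof}

\subsection{Small resolution $\Y_3\to\Yb$}
We put $\Yb^*:=\Yb\setminus\Prho$.

\begin{prop}\label{prop:Y3}
The variety $\Yb$ is normal. The morphism $\Y_3\to\Yb$ is an isomorphism over $\Yb^*$, and its fibers over $\Prho$ are $\PP^{n-3}$. It is small for $n\geq4$, and an isomorphism for $n=3$.
\end{prop}

\begin{proof}
On the reduced scheme $\Yb^*$, the contraction $V\otimes\sU\to W\otimes\sO$ has constant rank four. Its image is thus a subbundle, which defines the inverse of $\Y_3\to\Yb$ over $\Yb^*$. In particular $\Yb^*$ is smooth. Near $\Prho$, the morphism is $N\times\Gamma^-\to N\times\Gamma$ by Proposition \ref{prop:chart}. Here $\Gamma$ is normal, and the fiber $\PP^{n-3}$ over the vertex has codimension six in $\Gamma^-$.
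\end{proof}

\subsection{Small resolution $\Yt\to\Yb$ via the graph of $Q$}
The form $Q$ is non-zero at every point of $\Yb^*$. On $\Psig$ this is Lemma \ref{lem:Q}\,(3), and elsewhere it follows from Proposition \ref{prop:chart} and \eqref{eq:qQ}. So $U\mapsto[Q]$ is a morphism $\Yb^*\to\mathrm{S}_4$.

\begin{defn}
Let $\Yt\subset\Yb\times\mathrm{S}_4$ be the closure of the graph of this morphism, and let $\phi\colon\Yt\to\mathrm{S}_4$ be the second projection.
\end{defn}

\begin{prop}\label{prop:Yt}
The part of $\Yt$ over $\Omega$ is $N\times\Gamma^+$, and there
\begin{equation}\label{eq:phi}
\phi(f,s\otimes b,[s])=\big[\,g_f\big(s+\det(s)\,b^2\big)\big].
\end{equation}
Hence $\Yt$ is smooth, and $\Yt\to\Yb$ is an isomorphism over $\Yb^*$ with fibers $\PP^5$ over $\Prho$. It is small for $n\geq4$, and is the blow-up along $\Prho\simeq\PP^3$ for $n=3$.
\end{prop}

\begin{proof}
It suffices to work over $\Sigma$. Replacing $(s,b)$ by $(\lambda s,\lambda^{-1}b)$ multiplies $s+\det(s)b^2$ by $\lambda$. So we have a morphism
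\[
j\colon\Gamma^+\to\Gamma\times\PP(\Sq W),\qquad(s\otimes b,[s])\mapsto\big(s\otimes b,[s+\det(s)b^2]\big).
\]
The projection $\Sq W\to\Sq A$ recovers $[s]$, so $j$ is an immersion. It is closed because $\Gamma^+$ is proper over $\Gamma$. Its image is irreducible, and by \eqref{eq:qQ} it coincides with the graph over $\Gamma\setminus\{0\}$. Hence the image is the closure of the graph.

The remaining claims hold because the zero section $\PP^5$ has codimension $n-2$ in $\Gamma^+$, and for $n=3$ the map $\Gamma^+\to\Gamma=\C^6$ is the blow-up of the origin.
\end{proof}

Let $H$ be the pull-back of the Pl\"ucker class of $\G(3,\wedge^2W)$ to $\Y_3$ or $\Yt$, and let $M$ be the class of $\phi^*\sO(1)$. By the definition of $\Yt$, the class $H+M$ is ample on it.

\begin{prop}\label{prop:flip}
$(1)$ $\Pic\Yt=\Z H\oplus\Z M$ and $K_{\Yt}=-(n-2)H+(n-8)M$.

\noindent$(2)$ For $n\geq4$, the map $\Y_3\dashrightarrow\Yt$ over $\Yb$ is an anti-flip, a flop or a flip according as $n<8$, $n=8$ or $n>8$.
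\end{prop}

\begin{proof}
Suppose $n\geq4$, and put $L=c_1(\sE^*)$. The Grassmann bundle $\Y_3$ has Picard group $\Z H\oplus\Z L$. Its relative tangent bundle $\sU^*\otimes(\wedge^2\sE/\sU)$ has first Chern class $6H-9L$, and $-K_{\G(4,W)}=(n+1)L$. Hence
\[
K_{\Y_3}=-6H-(n-8)L.
\]
The smooth varieties $\Y_3$ and $\Yt$ both contain $\Yb^*$ with complement of codimension at least two. This identifies their Picard groups and their canonical classes. Lemma \ref{lem:Q}\,(1) gives $M=H-L$, and (1) follows.

Both small contractions have relative Picard number one, since $H$ is pulled back from $\Yb$. Over $\Yb$, the class $L$ is ample on $\Y_3$, while $-L=M-H$ is ample on $\Yt$. So $\Yt$ is the flip of $\Y_3\to\Yb$ with respect to $-L$. As $K_{\Y_3}\equiv(8-n)L$ over $\Yb$, we obtain (2).

For $n=3$, let $D$ be the exceptional divisor of $\Yt\to\Yb=\G(3,6)$. Then $K_{\Yt}=-6H+5D$. By \eqref{eq:qQ} the form $Q$ vanishes to order one along $\Prho$, so $M=H-D$. This gives (1) again.
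\end{proof}

\subsection{Hilbert scheme $\Y_0$ as a blow-up of $\Yt$}
Since $\Psig\subset\Yb^*$, we may regard $\Psig$ as a closed subvariety of $\Yt$.

\begin{prop}\label{prop:Y0}
The variety $\Psig$ is smooth of codimension six in $\Yt$, and $\Y_0$ is the blow-up of $\Yt$ along it.
\end{prop}

\begin{proof}
By Lemma \ref{lem:conic}, $\Y_0$ is the reduced subscheme of $\PP(\Sq\sU^*)$ with points
\[
\{(U,[c])\mid U\in\Yb,\ q\in\C c\}.
\]
Thus $\Y_0$ and the blow-up both map isomorphically to $\Yb$ outside $\Prho\cup\Psig$. It suffices to extend this identification over $\Yb^*$ and over each $\Omega$, because the extensions are unique and therefore glue.

\vspace{3pt}
\noindent$\bullet$ {\bf Over $\Omega$.} By \eqref{eq:qQ}, the point $m=s\otimes b$ of $\Gamma$, written with $b\neq0$, has $q=s$. So the condition $q\in\C c$ reads $m\in c\otimes B$. Hence $\Y_0$ is $N\times\Gamma^+$ here, and so is $\Yt$. The center $\Psig$ does not meet $\Omega$.

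\vspace{3pt}
\noindent$\bullet$ {\bf Over $\Yb^*$.} Here $q$ is a section of the rank six bundle $\Sq\sU^*\otimes\det\sE$, and it vanishes exactly on $\Psig$. A $\sigma$-plane $U$ is maximal isotropic in $\wedge^2E$, so $\wedge^2E/U\simeq U^*$. The tangent space of $\G(3,\wedge^2E)$ at $U$ is then $U^*\otimes U^*$. On it the derivative of $q$ is, up to a non-zero scalar, the symmetrization onto $\Sq U^*$. So $q$ is transversal to the zero section, and $\Psig$ is smooth of codimension six. The six components of $q$ are part of a system of local coordinates, and $\{q\in\C c\}$ is the usual description of the blow-up of their zero locus.
\end{proof}

\subsection{Divisorial contraction $\rho_{\Yt}\colon\Yt\to\Y$}
Let $\Y^\circ\subset\Yb^*$ be the dense open set where $q$ is non-degenerate. For $U\in\Y^\circ$, we write $C_U$ for the smooth conic $\G\cap\PP(U)$. Let $F\subset\Yt$ be the closure of the prime divisor $\{\det s=0\}$ of one chart $N\times\Gamma^+$.

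\begin{prop}\label{prop:div}
The morphism $\phi$ lifts to a birational morphism $\rho_{\Yt}\colon\Yt\to\Y$, which sends $U\in\Y^\circ$ to the ruling $C_U$. It is the contraction of a $K_{\Yt}$-negative extremal ray, and its exceptional locus is $F$.
\end{prop}

\begin{proof}
Let $U\in\Y^\circ$. In a chart containing $U$ we have $\det s\neq0$ and $b\neq0$, so $Q$ has rank four by \eqref{eq:phi}. By Lemma \ref{lem:Q}\,(2), $C_U$ lies in the fiber of $\mathscr{Z}\to\mathrm{S}_4$ over $[Q]$. Hence it is one of the two rulings.

The conics $C_U$ form a smooth $\PP^1$-fibration over $\Y^\circ$, whose total space maps to $\mathscr{Z}$ and then to $\Y$. This map is constant on the fibers, so it descends to a morphism $\Y^\circ\to\Y$ lifting $\phi$. The image of $U$ determines $C_U$ and hence its span $U$. So the morphism is injective. Both varieties are irreducible of dimension $4n-3$, and thus it is birational.

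Since $\Y\to\mathrm{S}_4$ is finite, the closure of the graph of this morphism in $\Yt\times_{\mathrm{S}_4}\Y$ is finite and birational over the smooth variety $\Yt$. It is therefore isomorphic to $\Yt$, which gives $\rho_{\Yt}$. The fibers of $\rho_{\Yt}$ are connected because $\Y$ is normal.

A curve $\gamma$ is contracted by $\rho_{\Yt}$ if and only if $M\cdot\gamma=0$. In that case $H\cdot\gamma>0$, since $H+M$ is ample. By Proposition \ref{prop:flip}\,(1), all such curves lie in one ray, and
\[
K_{\Yt}\cdot\gamma=-(n-2)\,H\cdot\gamma<0.
\]
This ray is extremal because it is cut out by the nef class $M$.

On $\{\det s=0\}$, the formula \eqref{eq:phi} does not depend on $b$, which ranges over a space of dimension $n-2\geq1$. Hence $F$ is an exceptional divisor. By the negativity lemma \cite[Lemma 3.39]{KM}, a non-zero effective exceptional Cartier divisor of a projective birational morphism of normal varieties is not relatively nef. So $F$ is negative on the ray. Every contracted curve is then contained in $F$, and $F$ is the whole exceptional locus.
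\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
The listed properties are Propositions \ref{prop:Y3}, \ref{prop:Yt}, \ref{prop:flip}, \ref{prop:Y0} and \ref{prop:div}. The diagram commutes because $\Y^\circ$ is a common dense open subset of $\Y_0$, $\Y_3$, $\Yt$ and $\Yb$, on which the maps between these four varieties are the identity.
\end{proof}

\end{document}
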